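# An elementary proof of the weak Manin–Mumford theorem for Bessel zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binyamini, Kiro, Kozma and Pila proved that an algebraic variety contains $O(H^\varepsilon)$ maximal Bessel special subvarieties of height at most $H$, with a polylogarithmic bound for half-integer orders. We give a short proof that uses no o-minimality, no differential Galois theory and no Ax–Schanuel theorem. It treats all orders at once and gives the polylogarithmic bound for every complex order other than $\pm1/2$.

## 1. Introduction

Fix $\kappa\in\mathbb C\setminus\{\pm\frac12\}$. A *Bessel zero* is a nonzero root of the even entire function $x^{-\kappa}J_\kappa(x)$. A *special subvariety* of $(\mathbb C^\times)^n$ is a nonempty subvariety defined by equations of the forms $x_i=\pm x_j$ and $x_i=\beta$, with $\beta$ a Bessel zero. Its *height* is the maximum of $1$ and the moduli of its constant coordinates.

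### Previous results

The main theorem of Binyamini, Kiro, Kozma and Pila [BKKP, Theorem 1.2] concerns real $\kappa\ge0$, $\kappa\ne\frac12$. It says that a variety $V\subset(\mathbb C^\times)^n$ contains at most $C(V,\kappa,\varepsilon)H^\varepsilon$ maximal special subvarieties of height at most $H$. For $\kappa=\frac32,\frac52,\dots$ the bound improves to $C(V,\kappa)(\log(1+H))^{c(V,\kappa)}$.

Theirs is the only proof we know of. Its counting part uses Gevrey estimates, the o-minimality of multisummable series [DS], the Pila–Wilkie theorem [PW], and the proof of Wilkie's conjecture [BNZ]. Its transcendence part uses Kolchin's Galois-theoretic results [Ko], the Stokes phenomenon, and the Ax–Schanuel theorems of [Ax] and [BCFN]. Half-integer orders need a separate argument.

### What is new

We prove the following stronger statement without any of these tools.

**Theorem 1.** *Let $\kappa\in\mathbb C\setminus\{\pm\frac12\}$, and let $V\subset(\mathbb C^\times)^n$ be defined by polynomials of degree at most $d$. For $H\ge1$, the variety $V$ contains at most*
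$$C(\kappa,n,d)\,(\log(1+H))^{c(n)}$$
*maximal special subvarieties of height at most $H$.*

This contains both parts of [BKKP, Theorem 1.2], with their uniformity in $V$. It follows quickly from the next theorem, in which $\|P\|$ is the largest modulus of a coefficient of $P$.

**Theorem 2.** *For each $n$ there is $c=c(n)$ with the following property. Let $P\in\mathbb C[x_1,\dots,x_n]$ have degree at most $d$, and let $H\ge H_0(\kappa,n,d)$. Then there is a set $\mathcal E$ of at most $(\log H)^c$ Bessel zeros such that*
$$|P(\beta_1,\dots,\beta_n)|\ge\|P\|\exp\big(-(\log H)^c\big)$$
*for all Bessel zeros $\beta_j\notin\mathcal E$ with $|\beta_j|\le H$ and $\beta_i\ne\pm\beta_j$ for $i\ne j$.*

**Corollary 3.** *If all nonzero distances in $\Lambda\subset\mathbb R^m$ are Bessel zeros, then $\#(\Lambda\cap[-R,R]^m)\le C(\kappa,m)(\log R)^{c(m)}$ for $R\ge2$. In particular, such a bound holds for sets of orthogonal exponentials on the unit ball of $\mathbb R^m$, for every $m\ge2$.*

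For orthogonal exponentials in even dimension, including the disk, the previous bound was $O(R^\varepsilon)$ [BKKP, Theorem 1.5]. The Ax–Schanuel theorem [BKKP, Theorem 1.4] is bypassed here, and we do not reprove it.

### Facts used

Besides textbook algebra and complex analysis, we use four classical facts. All fields have characteristic zero.

**(H) Hankel's asymptotics** [DLMF, 10.2.5–6]. We have $2J_\kappa=H^{(1)}_\kappa+H^{(2)}_\kappa$, where the Hankel functions solve Bessel's equation and
$$H^{(1,2)}_\kappa(x)\sim\sqrt{2/(\pi x)}\;e^{\pm i(x-\kappa\pi/2-\pi/4)}\qquad(x\to\infty,\ \operatorname{Re}x\ge0).$$

**(B) Degree bounds.** The irreducible components of the common zero set of $m$ polynomials of degree at most $L$ have total degree at most $L^m$. A polynomial $g$ that is not identically zero on an irreducible curve $\Gamma$ vanishes to order at most $\deg g\cdot\deg\Gamma$ at a smooth point of $\Gamma$. Both are forms of Bézout's theorem. Also, the polynomials of degree at most $N$ on an irreducible $\ell$-dimensional variety $W$ form a space of dimension at most $\binom{N+\ell}{\ell}\deg W$ [Ch].

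**(E) Seidenberg's elimination theorem** [Se]; see also [Ma]. Let $\Sigma(T,Y)$ be a finite system of differential polynomial equations over $\mathbb Q$ in tuples of unknowns $T,Y$. There is a finite set $\mathcal G$ of differential polynomials in $T$ over $\mathbb Z$ with the following property. For a tuple $t$ in any differential field, whether $\Sigma(t,Y)$ is solvable in some differential field extension depends only on which members of $\mathcal G$ vanish at $t$.

**(N) The differential Nullstellensatz** [Ri]. Suppose that a differential polynomial over $\mathbb Q$ vanishes on all solutions of such a system, in all differential fields. Then some power of it lies in the ideal generated by the equations and their derivatives.

### Outline and credit

Up to sign, the large Bessel zeros are the values at integers of a function $F$ that satisfies a Schwarzian equation (§2). Comparing poles shows that $F$, applied to the coordinates of an algebraic curve, satisfies only the obvious algebraic relations (§3). Elimination turns this into a lower bound at integer points (§4). An auxiliary polynomial then lowers the dimension one step at a time (§5).

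The pairing of point counting with functional transcendence is due to Pila and Zannier [PZ], and is also the plan of [BKKP]. Section 3 borrows the use of derivations from [Ax], and Puiseux expansions for Schwarzian equations from [Ni]; see also [CFN]. The use of Siegel's lemma in this kind of counting follows Wilkie and Habegger [Ha]. Binyamini [Bi] obtained polylogarithmic counts for differential equations over number fields from arithmetic lower bounds. The device that lets us avoid his Weierstrass polydiscs, and any parametrization theorem, is to put the function whose zeros we count into the auxiliary polynomial and then divide it out.

## 2. The Schwarzian equation

For a derivation $\partial$, written $'$, a constant $\nu$, and an element $x$ with $x'\ne0$, put
$$S_\partial(x)=\frac{x'''}{x'}-\frac32\Big(\frac{x''}{x'}\Big)^2,\qquad \sigma_\partial(x)=S_\partial(x)+\Big(2+\frac{1-\nu^2}{2x^2}\Big)x'^2 .$$
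We omit the subscript when the derivation is clear. All derivations below kill $\nu$.

Three identities follow by direct differentiation. First, for $u\neq0$,
$$\sigma_{u\partial}(x)=u^2\sigma_\partial(x)+uu''-\tfrac12u'^2,\tag{1}$$
and the same holds with $S$ in place of $\sigma$. Second,
$$\sigma(x)=h_x'-\tfrac12h_x^2+2x'^2,\qquad\text{where } h_x=\frac{x''}{x'}+(\nu-1)\frac{x'}x.\tag{2}$$
Third, if a derivation $\delta$ commutes with $\partial$ and $\delta x=\phi x'$, then
$$\delta\sigma(x)=\phi'''+2\sigma(x)\phi'+\sigma(x)'\phi.\tag{3}$$

**Lemma 4.** *There are $a_0\ge1$ and a holomorphic function $F(t)=\pi t+O(1)$ on $\operatorname{Re}t\ge a_0$ with the following properties.*

1. *The numbers $\pm F(a)$, for integers $a\ge2a_0$, are Bessel zeros, and they include all but finitely many Bessel zeros.*
2. *For distinct integers $a,a^*\ge 2a_0$ we have $|F(a)|\ge a$, $|F'(a)|\ge1$ and $|F(a)\pm F(a^*)|\ge1$.*
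3. *Put $\nu=2\kappa$ and $b=2\pi i$. If $t$ is a nonconstant holomorphic function with values in this half-plane, then $x=F(t)$ satisfies*
$$\sigma(x)=S(t)-\tfrac12b^2t'^2.\tag{4}$$

*Proof.* By (H), for $\operatorname{Re}x\ge0$ and $|x|$ large,
$$-H^{(1)}_\kappa(x)/H^{(2)}_\kappa(x)=e^{2\pi i\theta(x)},\qquad\theta(x)=x/\pi-\kappa/2+1/4+o(1),$$
with $\theta$ holomorphic. The Bessel zeros in this region are the points where $\theta\in\mathbb Z$. By Rouché's theorem, for large $\operatorname{Re}t$ the equation $\theta(x)=t$ has exactly one solution $F(t)$, and it is simple. We have $F(t)=\pi(t+\kappa/2-1/4)+o(1)$, so $F'(t)\to\pi$ as $\operatorname{Re}t\to\infty$. This gives the first two assertions.

The functions $\sqrt x\,H^{(1,2)}_\kappa(x)$ solve $y''+qy=0$ with $q=1+(1-\nu^2)/(4x^2)$, so their ratio has Schwarzian $2q$. Taking Schwarzians in $-H^{(1)}_\kappa(x)/H^{(2)}_\kappa(x)=e^{bt}$ and using the chain rule gives (4). ∎

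## 3. Algebraic independence

In this section $\nu$ is any constant with $\nu^2\ne1$. Only $\nu^2$ enters $\sigma$, so we take $\nu\ge0$ when $\nu$ is rational.

**Lemma 5.** *Let $x,y$ be nonconstant rational functions on a smooth projective curve over an algebraically closed field $C\ni\nu$. Let $\delta\ne0$ be a derivation of its function field over $C$.*

*(a) If $\sigma_\delta(x)=\sigma_\delta(y)$, then $y=\pm x$.*

*(b) If $\sigma_\delta(x)\in C$, then the differential $\omega=dx/\delta x$ has a simple pole. If also $\sigma_\delta(y)\in C$, then $y=\pm x$.*

*Proof.* Take a point with local parameter $z$, and write $\sigma_z$ for $\sigma_{d/dz}$. Let $e_x$ be the ramification index of $x$ there. Then $S_{d/dz}(x)=(1-e_x^2)/(2z^2)+O(1/z)$. So at a pole of $x$, the function $\sigma_z(x)$ has a pole of order $2e_x+2\ge4$. At any other point,
$$\sigma_z(x)=\frac{1-m_x^2}{2z^2}+O(1/z),\qquad m_x=\begin{cases}\nu e_x&\text{if }x=0,\\ e_x&\text{if }x\ne0.\end{cases}\tag{5}$$
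Note that $m_x=1+\operatorname{ord}dx+(\nu-1)\operatorname{ord}x$.

(a) By (1), $\sigma_z(x)=\sigma_z(y)$ for every local parameter $z$. Hence $x$ and $y$ have the same poles with the same orders, and $m_x=\pm m_y$ elsewhere.

If $\nu\notin\mathbb Q$, this forces $x$ and $y$ to have the same zeros with the same orders, so $y/x$ is constant. If $\nu\in\mathbb Q$, then $m_x=m_y$, and hence
$$\operatorname{div}(dy/dx)+(\nu-1)\operatorname{div}(y/x)=0.$$
Thus $(dy/dx)^N(y/x)^{N(\nu-1)}$ is constant, where $N$ is the denominator of $\nu$.

In both cases $h_x=h_y$, computed with $\delta$. Now (2) gives $\delta y=\pm\delta x$. As $\nu\ne1$, the equality $h_x=h_y$ then gives $\delta y/y=\delta x/x$. So $y=\pm x$.

(b) Put $\lambda=\sigma_\delta(x)$. The differential $\omega$ depends only on $\delta$. At each point write $\omega=w\,dz$ and $q=1+\operatorname{ord}\omega$. Since $\delta=w^{-1}d/dz$, identity (1) gives
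$$\sigma_z(x)=\lambda w^2+\frac{1-q^2}{2z^2}+O(1/z).$$
As $x$ has a pole, $\lambda\ne0$. Comparing with the local behaviour found above, we obtain:

- the poles of $x$ are the points with $q<0$, and there $e_x=-q$ and $\operatorname{ord}\delta x=0$;
- if $q=0$, then $m_x^2=-2\lambda(\operatorname{res}\omega)^2$;
- if $q>0$, then $m_x^2=q^2$.

In the last two cases $\operatorname{ord}\delta x=e_x-q$.

The function $\delta x$ is not constant. Otherwise $S_\delta(x)=0$, and $\sigma_\delta(x)$ would be nonconstant because $\nu^2\ne1$. So $\delta x$ has a pole. There $q>e_x$ and $m_x^2=q^2$, which forces $\nu=q/e_x>1$. Hence all the $m_x$ are positive rational numbers, and $m_x=q$ wherever $q>0$.

The divisor of $\delta x$ has degree zero, so $\sum_{q\ge0}(e_x-q)=0$, the sum being over points of the curve. Therefore
$$\sum_{q=0}m_x=\sum_{q\ge0}(m_x-q)=\sum_{q\ge0}(m_x-e_x)=(\nu-1)\deg x=(\nu-1)\sum_{q<0}|q|>0.\tag{6}$$
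In particular $\omega$ has a simple pole.

Suppose also that $\sigma_\delta(y)=\lambda^*\in C$. At every simple pole of $\omega$ we have $(m_y/m_x)^2=\lambda^*/\lambda$, so $m_y/m_x$ is the same positive rational number at all of them. The last sum in (6) depends only on $\omega$, so this number is $1$. Thus $\lambda^*=\lambda$, and (a) applies. ∎

**Lemma 6.** *Let $k$ be an algebraically closed differential subfield of a differential field $K$, containing all constants of $K$. Let $\eta\in K^\times$ satisfy $\eta'/\eta\in k$. If a nonconstant $x\in K$ is algebraic over $k(\eta)$ and $\sigma(x)\in k$, then $x\in k$.*

*Proof.* Suppose not. Then the differential field $k(x,\eta)$ is algebraic over $k(x)$. Expand its elements as Puiseux series over $k$ in descending powers of $x$, and let $\deg$ denote the leading exponent. The derivation is the sum of coefficientwise differentiation and $x'\,d/dx$. So, with $\alpha=\deg x'$, it raises degrees by at most $\max(0,\alpha-1)$.

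It follows that $\deg S(x)\le2\max(0,\alpha-1)$, while $\sigma(x)-S(x)$ has degree $2\alpha$. Since $\sigma(x)\in k$, we get $\alpha\le0$.

Let $a\in k^\times$ be the leading coefficient of $\eta$. Then $\eta'/\eta-a'/a$ has only terms of negative degree. It also lies in $k$, so it is zero. Hence $\eta/a$ is constant. This gives $\eta\in k$ and so $x\in k$, a contradiction. ∎

**Proposition 7.** *Let $(K,D)$ be a differential field with constants $C$, and let $\nu,b\in C$ satisfy $b(1-\nu^2)\ne0$. Let $t_1,\dots,t_n\in K$ be nonconstant, and suppose that $C(t_1,\dots,t_n)$ is a differential subfield of transcendence degree one over $C$. Let $x_1,\dots,x_n\in K$ be nonconstant, with*
$$\sigma(x_j)=r_j:=S(t_j)-\tfrac12b^2t_j'^2,\qquad x_i\ne\pm x_j\quad(i\ne j).$$
*Then $x_1,\dots,x_n$ are algebraically independent over $C$.*

*Proof.* Enlarging $K$, and with it $C$, preserves the hypotheses. So we may assume that $K$ is algebraically closed and that every linear differential system over $K$ has a fundamental matrix over $K$. Choose $\eta_j\in K^\times$ with $\eta_j'=bt_j'\eta_j$. Let $k\subset K$ be the algebraic closure of $C(t_1,\dots,t_n,\eta_1,\dots,\eta_n)$.

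*Step 1: no $x_j$ lies in $k$.* Suppose first that $x_j$ is algebraic over $C(t_j)$. The derivation $\delta=D/t_j'$ of $C(t_j,x_j)$ has $\sigma_\delta(x_j)=-b^2/2$, by (1). But $\omega=dt_j$ is exact and so has no simple pole, contrary to Lemma 5(b). Thus $x_j$ is transcendental over $C(t_1,\dots,t_n)$. Now adjoin $\eta_1,\dots,\eta_n$ one at a time and apply Lemma 6.

Suppose that the $x_j$ are algebraically dependent over $k$. Pass to a minimal dependent subset, again called $x_1,\dots,x_n$. By Step 1, $n\ge2$.

*Step 2: derivations that make $\sigma$ constant.* The field $E=k(x_j,x_j',x_j'':j\le n)$ is closed under $D$. The derivations $E\to K$ over $k$ form a finite-dimensional $K$-vector space. On it, the condition $D\delta=\delta D$ is a linear differential system. So this space has a basis of derivations that commute with $D$.

Let $\delta$ belong to this basis, and put $\phi=\delta x_j/x_j'$. Since $\delta r_j=0$, identity (3) gives
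$$\phi'''+2r_j\phi'+r_j'\phi=0.$$
Substitution shows that $1/t_j'$, $\eta_j/t_j'$ and $\eta_j^{-1}/t_j'$ solve this equation. They are linearly independent over $C$, so $\phi\in k$.

Consequently, every $k$-linear combination $\delta$ of the basis satisfies
$$\delta x_j=u_jx_j',\qquad\delta x_j'=u_jx_j''+v_jx_j',\qquad\delta x_j''=u_jx_j'''+2v_jx_j''+w_jx_j',$$
where $u_j,v_j,w_j\in k$ are the corresponding combinations of the $\phi,\phi',\phi''$. In particular $\delta E\subset E$. Dropping the index $j$, we compute
$$\delta^2x=u^2x''+uvx',\qquad \delta^3x=u^3x'''+3u^2vx''+(u^2w+uv^2)x'.$$
So whenever $u_j\ne0$,
$$\lambda_j:=\sigma_\delta(x_j)=u_j^2r_j+u_jw_j-\tfrac12v_j^2\in k.$$

*Step 3: reduction to a curve.* Since $x_2,\dots,x_n$ are algebraically independent over $k$, the vectors $(u_2,\dots,u_n)$ of the basis derivations span $K^{n-1}$. They therefore span $k^{n-1}$ over $k$. Choose $\delta$ as in Step 2 with $u_2=1$ and $u_3=\dots=u_n=0$, and extend it to the algebraic closure of $E$.

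This derivation kills the algebraic closure $C_1$ of $k(x_3,\dots,x_n)$. By minimality, $x_1$ and $x_2$ are transcendental over $C_1$, and $C_1(x_1,x_2)$ is the function field of a curve. As $p:=\delta x_2$ is nonzero, so is $\delta x_1$. The derivation $\partial=\delta/p$ preserves $C_1(x_1,x_2)$, and (1) gives
$$\lambda_1-\lambda_2=p^2\big(\sigma_\partial(x_1)-\sigma_\partial(x_2)\big).$$
If $\lambda_1=\lambda_2$, apply Lemma 5(a) to $\partial$. Otherwise $p^2\in C_1(x_1,x_2)$, and we apply Lemma 5(b) to $\delta$ on the function field $C_1(x_1,x_2,p)$. Either way $x_1=\pm x_2$, a contradiction. ∎

## 4. A lower bound along algebraic arcs

From now on $F$ acts coordinatewise on tuples, and implied constants depend only on $\kappa,n,d$.

Call $a\in\mathbb Z^n$ *admissible* if its coordinates are distinct and at least $2a_0$. An *arc* is a nonconstant holomorphic germ $\gamma:(\mathbb C,0)\to\mathbb C^n$ such that

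- $\gamma(0)$ is admissible,
- $\gamma$ lies on an algebraic curve, and
- $\gamma$ is a trajectory of a vector field with coefficients in $\mathbb Z[t_1,\dots,t_n]$.

All derivatives of an arc at $0$ are integer vectors, and $\mathbb C(\gamma)$ is a differential field of transcendence degree one.

**Lemma 8.** *Given $\kappa,n,d$, there are an integer $\mu$ and a finite set $\mathcal G$ of differential polynomials in $T_1,\dots,T_n$ over $\mathbb Z$ with the following property. Let $\gamma$ be an arc such that no $G(\gamma)$ with $G\in\mathcal G$ has an isolated zero at $0$. Let $M\ge2$ bound $|\gamma_j^{(i)}(0)|$ for all $j$ and $0\le i\le\mu$. If $P$ has degree at most $d$ and involves only variables $x_j$ for which $\gamma_j$ is nonconstant, then*
$$\max_{0\le i\le\mu}\big|(P\circ F\circ\gamma)^{(i)}(0)\big|\ge M^{-\mu}\|P\|.$$

*Proof.* Let $I$ be the set of $j$ with $\gamma_j$ nonconstant. Scale $P\neq0$ so that $\|P\|=1$ and some monomial $x^{\alpha_0}$ has coefficient $1$. There are finitely many pairs $(I,\alpha_0)$, and enlarging $\mu$ or $\mathcal G$ only weakens the statement. So we may fix $(I,\alpha_0)$.

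Consider the following system $\Sigma$ over $\mathbb Q$. Its unknowns are $T_j$ and $X_j$ for $j\in I$, together with $Z$, $\nu$, $b$, and one unknown $p_\alpha$ for each monomial $X^\alpha$ of degree at most $d$. Its equations are:

1. $\nu'=b'=p_\alpha'=0$ and $p_{\alpha_0}=1$;
2. $Z\Pi=1$, where $\Pi=b(1-\nu^2)\prod_jX_jX_j'T_j'\prod_{i<j}(X_i^2-X_j^2)$;
3. equation (4) for each pair $(X_j,T_j)$, with denominators cleared;
4. $\sum_\alpha p_\alpha X^\alpha=0$.

Let $\mathcal G$ be the set given by (E) on eliminating all unknowns except the $T_j$, enlarged by the polynomials $T_j'$. Let $\mathcal G_0\subset\mathcal G$ consist of the members that vanish identically on $\gamma$, and let $G_*$ be the product of the other members.

By Proposition 7, the system $\Sigma$ has no solution with $T=\gamma$ in any extension of $\mathbb C(\gamma)$. By (E), therefore, $G_*$ vanishes on every common solution of $\Sigma$ and $\mathcal G_0$. By (N), there is an identity
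$$G_*^N=\sum_r A_rB_r,\tag{7}$$
where the $A_r$ are differential polynomials over $\mathbb Q$ and each $B_r$ is a derivative, of order at least $0$, of an equation of $\Sigma$ or a member of $\mathcal G_0$. Fix one such identity for each of the finitely many sets $\mathcal G_0$ that occur.

In (7), substitute $T_j=\gamma_j$, $X_j=F(\gamma_j)$, $\nu=2\kappa$, $b=2\pi i$, $Z=1/\Pi$, and the coefficients of $P$ for the $p_\alpha$. Since $T_j'\in\mathcal G$, the integers $\gamma_j'(0)$ for $j\in I$ are nonzero. Hence $|\Pi(0)|\ge|1-4\kappa^2|$ by Lemma 4. Together with Cauchy's estimates for the derivatives of $F$, this shows that each $A_r$ has modulus at most $M^{O(1)}$ at $0$, once $\mu$ is large enough.

All the $B_r$ vanish except those coming from the last equation of $\Sigma$, which become derivatives of $P\circ F\circ\gamma$. The left side of (7) is a nonzero integer at $0$. The lemma follows for $\mu$ large enough. ∎

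## 5. Proof of Theorem 2

Normalize $\|P\|=1$ and put $f=P\circ F$. We prove the following statement.

> $(*)$ For large $H$ there is a set of at most $(\log H)^{c(n)}$ integers such that $|f(a)|\ge\exp(-(\log H)^{c(n)})$ for every admissible $a\in[0,H]^n$ with no coordinate in that set.

Theorem 2 follows from Lemma 4 and $(*)$, applied to the $2^n$ polynomials $P(\pm x_1,\dots,\pm x_n)$. We take $H$ so large that $\log H$ dominates all implied constants. This is why the exponents depend only on $n$.

We use induction on $n$, the case $n=0$ being trivial. Fix a proper subset of the variables, and regard $P$ as a polynomial in the remaining variables. One of its coefficients is a polynomial of norm $1$ in the fixed variables, and we apply the inductive hypothesis to that coefficient.

Doing this for all proper subsets gives $L_0=\lceil\log H\rceil^{c_0}$, with $c_0=c_0(n)$ a positive integer, and a set $\mathcal E_0$ of at most $L_0$ integers. Call an admissible $a\in[0,H]^n$ *good* if it has no coordinate in $\mathcal E_0$. Then:

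> $(**)$ If $a$ is good, substituting $x_j=F(a_j)$ in $P$ for any proper subset of the variables leaves a polynomial of norm at least $e^{-L_0}$.

A polynomial in $\mathbb Z[t_1,\dots,t_n]$ has *size at most $L$* if its degree is at most $L$ and the moduli of its coefficients sum to at most $e^L$. An *$(m,L)$-system* is a tuple $Q=(Q_1,\dots,Q_m)$ of such polynomials. It *captures* $a$ if $Q(a)=0$ and $dQ_1(a),\dots,dQ_m(a)$ are linearly independent.

**Lemma 9.** *Put $c_1=(n+1)(5n+6)$. Let $L\ge L_0$ be an integer, and let $Q$ be an $(m,L)$-system with $m<n$. The good points $a$ that are captured by $Q$ and satisfy $|f(a)|\le\exp(-L^{c_1})$ can be captured by a family of at most $L^{c_1}$ systems, each an $(m+1,L^{c_1})$-system.*

This lemma implies $(*)$. Put $L_{m+1}=L_m^{c_1}$. Start from the empty system, which captures every point, and apply the lemma $n$ times. By (B), an $(n,L_n)$-system captures at most $L_n^n$ points. So at most $L_n^{2n}$ good points satisfy $|f(a)|\le e^{-L_n}$. Adding their first coordinates to $\mathcal E_0$ proves $(*)$.

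*Proof of Lemma 9.* For a centre $\tau\in[2a_0,H]^n$, write
$$B(r)=\{t\in\mathbb C^n:|t_j-\tau_j|\le r\tau_j\text{ for all }j\}.$$
On $B(\frac12)$ the function $f$ is holomorphic, and $f$ and the coordinates are bounded by $e^{O(L)}$. Taking the $\tau_j$ from a geometric progression, we cover the good points by $O(L^n)$ polydiscs $B(\frac1{16})$.

Fix one such polydisc and one $m\times m$ minor of the Jacobian matrix of $Q$. Consider only those points $a$ in the lemma that lie in this polydisc and at which this minor is nonzero. After renumbering, the minor belongs to the variables $t_1,\dots,t_m$.

Put $\ell=n-m$, and let $W$ be the union of the $\ell$-dimensional components of $\{Q=0\}\subset\mathbb C^n$. Define a vector field $D$ by
$$Dg=\det\frac{\partial(Q_1,\dots,Q_m,g)}{\partial(t_1,\dots,t_{m+1})}.$$
It kills $Q_1,\dots,Q_m$ and $t_{m+2},\dots,t_n$, and $Dt_{m+1}(a)\ne0$. Hence the trajectory $\gamma$ with $\gamma(0)=a$ locally parametrizes an algebraic curve in $W$ that is smooth at $a$ and has degree at most $L^m$. In particular $\gamma$ is an arc.

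The coefficients of $D$ have size $O(L)$, so they are bounded by $e^{O(L^2)}$ on $B(\frac12)$. Therefore $\gamma(s)$ is holomorphic for $|s|\le\rho:=e^{-L^3}$, and there it stays in $W\cap B(\frac18)$.

**Step 1: points where Lemma 8 does not apply.** For $G\in\mathcal G$ we have $G(\gamma)=g\circ\gamma$, where $g=G(t,Dt,D^2t,\dots)\in\mathbb Z[t]$ has size $O(L)$ and does not depend on $a$. Suppose that $g\circ\gamma$ has a zero of finite order $i\ge1$ at $0$. Then $i=O(L^n)$ by (B), and
$$D^{i-1}g(a)=0,\qquad D^ig(a)\ne0.$$
Since $D$ kills $Q$, the system $(Q,D^{i-1}g)$ captures $a$. There are $O(L^n)$ such systems. Each of these applications of $D$ adds $O(L)$ to the size, so the systems have size $O(L^{n+1})$.

**Step 2: a lower bound at the remaining points.** Now suppose that Lemma 8 applies to $\gamma$. We may take $M=e^{O(L^2)}$. Apply that lemma to the polynomial obtained from $P$ by substituting $x_j=F(a_j)$ whenever $\gamma_j$ is constant. By $(**)$, some derivative of $f\circ\gamma$ of order at most $\mu$ has modulus at least $e^{-O(L^2)}$ at $0$. By Cauchy's estimate, $|f(\gamma(s_0))|\ge e^{-O(L^3)}$ for some $|s_0|\le\rho/2$.

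Write $\langle\cdot\rangle$ for the mean over the circle $|s|=\rho$. If $u\le0$ is subharmonic on the closed disc, then $u(s_0)\le\frac13\langle u\rangle$, since the Poisson kernel at $s_0$ is at least $\frac13$. Apply this to $\log|f\circ\gamma|$ minus its upper bound $O(L)$. We obtain
$$\langle\log|f\circ\gamma|\rangle\ge-L^4.\tag{8}$$

**Step 3: an auxiliary polynomial.** Put $A=L^{5n+6}$, $N=AL^5$ and $\hat t=(t_{m+1},\dots,t_n)$. Consider the polynomials $R(\hat t,Y)$ of degree less than $A$ in each of the $\ell+1$ variables, with integer coefficients of modulus at most $2^A$. We claim that some nonzero such $R$ satisfies
$$|R(\hat t,f(t))|\le4\cdot2^{-N}\qquad\text{on }W\cap B(\tfrac18).\tag{9}$$

For every such $R$, the function $R(\hat t,f(t))$ is bounded by $e^{O(AL)}\le2^N$ on $B(\frac12)$. By Cauchy's estimates, its Taylor polynomial of degree $N$ at $\tau$ approximates it on $B(\frac18)$ to within $2^N4^{-N}=2^{-N}$.

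Restrict these Taylor polynomials to $W\cap B(\frac18)$ and use the supremum norm. By (B), they lie in a ball of radius $2^{N+1}$ in a normed space of dimension $O(L^mN^\ell)$. By the usual volume argument, this ball is covered by $2^{O(L^mN^{\ell+1})}$ balls of radius $2^{-N}$.

On the other hand, there are $2^{A^{\ell+2}}$ polynomials $R$ with all coefficients in $\{1,\dots,2^A\}$, and
$$L^mN^{\ell+1}=A^{\ell+1}L^{m+5\ell+5}\le A^{\ell+2}/L.$$
So two of them have Taylor polynomials in the same small ball. Their difference satisfies (9). It does not depend on $a$.

**Step 4: dividing by $f$.** Write $R=Y^iR_1$, where $0\le i<A$ and $R_0(\hat t):=R_1(\hat t,0)$ is not the zero polynomial. Let $a$ be a point as in Step 2. By subharmonicity along $\gamma$, together with (8) and (9),
$$\log|R_1(\hat a,f(a))|\le\langle\log|R(\hat\gamma,f\circ\gamma)|\rangle-i\,\langle\log|f\circ\gamma|\rangle\le\log(4\cdot2^{-N})+AL^4<-1.$$
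Also $N\le L^{c_1}$, so
$$|R_1(\hat a,f(a))-R_0(\hat a)|\le2^N|f(a)|\le2^Ne^{-N}<\tfrac12.$$
Hence the integer $R_0(\hat a)$ is zero.

Since $R_0\ne0$, some partial derivative $g$ of $R_0$, possibly $R_0$ itself, has $g(\hat a)=0$ and $dg(\hat a)\ne0$. As $g$ does not involve $t_1,\dots,t_m$, the system $(Q,g)$ captures $a$. There are at most $A^n$ choices of $g$, each of size $O(A\log A)\le A^2$.

Summing over the polydiscs and minors, we have used $O(L^n(L^n+A^n))\le L^{c_1}$ systems, all of size at most $L^{c_1}$. This proves Lemma 9, and with it Theorem 2. ∎

## 6. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* We may assume that $H$ is large. We use induction on $n$. The cases $n=0$ and $V=(\mathbb C^\times)^n$ are trivial, so let $P\ne0$ of degree at most $d$ vanish on $V$. By Theorem 2, every tuple of Bessel zeros of modulus at most $H$ in $V$ lies on one of the $O((\log H)^c)$ hyperplanes
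$$x_i=\pm x_j\quad(i\ne j),\qquad x_i=\beta\quad(\beta\in\mathcal E).$$

Let $Z$ be the number of Bessel zeros of modulus at most $H$. By Lemma 4, $Z\gg H$. A special subvariety $T\subset V$ of dimension $k$ and height at most $H$ contains exactly $Z^k$ such tuples. A hyperplane not containing $T$ contains at most $Z^{k-1}$ of them. There are fewer than $Z$ hyperplanes in our list, so one of them contains $T$.

If $T$ is maximal in $V$, it is also maximal in the intersection of $V$ with this hyperplane. Deleting the coordinate $x_i$ identifies the hyperplane with $(\mathbb C^\times)^{n-1}$. This identification preserves special subvarieties, and it does not increase heights or the degrees of the defining equations. The inductive hypothesis, applied in each hyperplane, completes the proof. ∎

*Proof of Corollary 3.* Let $\Lambda$ have diameter at most $H$, with $H$ large, and suppose that it lies in a sphere or affine subspace $\Omega\subset\mathbb R^m$ of dimension $k$. We show by induction on $k$ that $\#\Lambda\le(\log H)^{c(k)}$. The case $k=m$ gives the first assertion.

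If $k=0$ there are at most two points. Otherwise we may choose distinct $p_0,\dots,p_k\in\Lambda$. The polynomials of degree at most $2N$ on $\Omega$ form a space of dimension $O_k(N^k)$. Hence the $k+1$ functions $|z-p_i|^2$ satisfy a nontrivial polynomial relation on $\Omega$, of degree $O_k(1)$.

By Theorem 2, every other point $z\in\Lambda$ lies on a bisector $|z-p_i|=|z-p_j|$ or on a sphere $|z-p_i|=\beta$ with $\beta\in\mathcal E$. Each of these polylogarithmically many sets misses the corresponding $p_i$. So its intersection with $\Omega$ is empty, or is a sphere or affine subspace of smaller dimension, and the induction applies.

Finally, if $\Lambda$ is a set of orthogonal exponentials for the unit ball of $\mathbb R^m$, then all nonzero distances in $2\pi\Lambda$ are zeros of $J_{m/2}$. This is because the Fourier transform of the ball's indicator function is $|\xi|^{-m/2}J_{m/2}(2\pi|\xi|)$. ∎
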